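# Orbital neutrality at transition metal surfaces: exact bounds for *tight-binding* interatomic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Tight-binding* models of late transition metal surfaces often fix the $s$, $p$ and $d$ charges of every atom at their bulk values. This **orbital neutrality** rule was inferred from *ab initio* calculations on Pd, which also suggested a band energy varying as $Z^{3/4}$ with the coordination number $Z$. We derive what the rule implies for the energy, with error bounds. In the ring-free limit, for any filling, hybridization and atomic arrangement, the ratio of the bond energy to its bulk value lies between two purely geometrical quantities. These enclose the square-root law and confine the effective exponent of the three low-index fcc surfaces to $0.46<\alpha<0.54$. For a nearly closed $d$ shell we treat the true lattice, rings included, and obtain the same bounds at leading order. Finally, for a homogeneous environment, we show that orbital neutrality is equivalent to the square-root law, up to a constant. Any larger exponent forces a charge transfer between orbitals, which we bound from both sides.

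## I. Introduction

The shape, stability and reactivity of transition metal surfaces depend on how the binding of an atom changes when it loses neighbours. Large simulations describe this with simple many-body potentials. The most common ones make the attractive energy proportional to the square root of the second moment of the local density of states, hence to $Z^{1/2}$ [1,2]. To derive such a potential from the *tight-binding* Hamiltonian, one must say how charge is redistributed near the surface. This is delicate for Pd and its neighbours, where the $d$ electrons hybridize strongly with the $s$ and $p$ ones.

Sawaya *et al.* [3] studied this question with FP-LMTO calculations on three Pd surfaces. They found that each orbital keeps nearly its bulk charge, which requires a different level shift for each orbital. They also inferred a band energy varying as $Z^{3/4}$, and attributed this exponent to $sp$–$d$ hybridization. An exponent $2/3$ had been obtained earlier without hybridization [4]. The neutrality rule has since been extended to alloys and magnetic systems [5], although its use for the $sp$ electrons has been questioned [6].

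The link between neutrality and the coordination law is less firmly established. Ackland, Finnis and Vitek [7] showed that local neutrality gives the square-root law at any filling, provided the local density of states keeps its shape. The shape does change at a surface, and with several orbitals this is a strong assumption. Bond-order potentials [8] add higher moments through a truncated expansion. Rigorous work on *tight-binding* models [9] concerns locality rather than the coordination law. To our knowledge, no two-sided error bound is available for the second-moment potential, and the two findings of Ref. 3 have not been related to each other.

Our aim is to supply both, with no assumption on the shape of the density of states. Section II puts the neutrality rule in variational form and defines two limits in which it can be analysed exactly. Section III presents the rescaling method. Section IV gives the bounds, applies them to fcc surfaces, and determines how much charge must move when the exponent differs from $1/2$.

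## II. Tight-binding treatment

Consider $\mathcal N$ atoms $i$, each with shells $\lambda=s,p,d$ of degeneracy $g_\lambda$, spin included. Let $\Pi_{i\lambda}$ be the projector on a shell and $\Pi_i=\sum_\lambda\Pi_{i\lambda}$. The Hamiltonian is

$$H=\beta+\sum_{i\lambda}\epsilon_{i\lambda}\Pi_{i\lambda},\tag{1}$$

where the hopping matrix $\beta$ has no on-site blocks. Energies are measured from the Fermi level. We write $E_-=\max(-E,0)$, and similarly for Hermitian matrices.

Orbital neutrality gives every shell its bulk charge $N_\lambda$, with $0<N_\lambda<g_\lambda$. The on-site energy is then the same for all atoms, and the structure enters only through the bond energy $-C$ [10]:

$$C=\max\{-\mathrm{Tr}\,\beta\gamma:\ 0\le\gamma\le1,\ \ \mathrm{Tr}\,\Pi_{i\lambda}\gamma=N_\lambda\}.\tag{2}$$

Since $-\mathrm{Tr}\,H\gamma\le\mathrm{Tr}\,H_-$, any choice of levels gives

$$C\le D\equiv\mathrm{Tr}\,H_-+\sum_{i\lambda}\epsilon_{i\lambda}N_\lambda .\tag{3}$$

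Equality holds when $H$ has a ground state with the prescribed charges. Equation (2) is therefore the quantity computed by the iterative scheme of Ref. 3.

We describe the geometry by numbers $a_{ij}=a_{ji}\ge0$, with $a_{ii}=0$, such that

$$\mathrm{Tr}\,(\Pi_{i\lambda}\,\beta\,\Pi_{j\mu}\,\beta)=a_{ij}S_{\lambda\mu},\qquad z_i=\sum_ja_{ij}>0 .\tag{4}$$

The symmetric matrix $S$ characterizes the element, and $z_i=1$ in the bulk. For Slater–Koster integrals this trace is independent of the bond direction. Equation (4) thus holds for unrelaxed fcc structures with first-neighbour hopping, where $a_{ij}=1/12$ on each bond and $z_i=Z_i/12$. It also holds for any geometry if all hopping integrals share one distance law.

The square-root law states that $C\simeq c\sum_i\sqrt{z_i}$, where $c$ is the bulk value per atom. It cannot follow from neutrality alone. Take one orbital per atom, hopping $-t<0$, and a filling $N\le1/\mathcal N$. Positivity gives $|\gamma_{ij}|\le N$, and the matrix with all entries equal to $N$ is admissible. Hence $C=tN\sum_iZ_i$, a pair law. Some restriction is needed, and we consider two.

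- **The ring-free limit, at any filling.** We use Wegner's $n$-orbital model [11]. Each shell has dimension $ng_\lambda$ and charge $nN_\lambda$. The hoppings from $(i,\lambda)$ to $(j,\mu)$ are independent centred complex Gaussians of variance $a_{ij}S_{\lambda\mu}/(ng_\lambda g_\mu)$, subject to Hermiticity. The lattice, the coordination numbers and the mean second moments are those of the real system. As $n\to\infty$, self-retracing paths survive to all orders and paths around rings vanish. This is the natural setting for a potential built on second moments.
- **The nearly closed shell, on the true lattice.** The hoppings are arbitrary, but the number of $d$ holes and $sp$ electrons is small. This is the expansion around the $4d^{10}$ configuration of the Pd atom.

## III. Rescaling method

We first define two geometrical quantities:

$$L=\max_q\sum_{i\ne j}\sqrt{a_{ij}q_{ij}},\qquad q_{ij}=q_{ji}\ge0,\quad\sum_{j\neq i}q_{ij}\le1,\tag{5}$$

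$$U=\inf_w\sum_iw_i,\qquad w_i>0,\quad\sum_j\frac{a_{ij}}{w_j}\le w_i .\tag{6}$$

Weights satisfying the constraints in (6) will be called admissible. They give $q_{ij}=a_{ij}/(w_iw_j)$, which is allowed in (5). With equality in the constraints, this is Sinkhorn's matrix scaling [12]. That scaling has been used to make noise spectra universal in statistics [13].

**Lemma 1.** *With $\Gamma=\sum_{i<j}a_{ij}\,|z_i^{-1/2}-z_j^{-1/2}|$,*

$$\sum_i\sqrt{z_i}-\Gamma\ \le\ L\ \le\ \sum_i\sqrt{z_i}\ \le\ U\ \le\ \sum_i\sqrt{z_i}+\Gamma .\tag{7}$$

*Proof.* For the first inequality, take $q_{ij}=a_{ij}/\max(z_i,z_j)$. The second is the Cauchy–Schwarz inequality in each row.

Summing the constraints in (6) gives $\sum w_i\ge\sum z_i/w_i$. Hence $2\sum w_i\ge\sum(w_i+z_i/w_i)\ge2\sum\sqrt{z_i}$, which is the third.

Finally, $w_i=\max(\sqrt{z_i},\sum_ja_{ij}/\sqrt{z_j})$ is admissible, because $w_j\ge\sqrt{z_j}$. It exceeds $\sqrt{z_i}$ by at most $\sum_ja_{ij}\max(z_j^{-1/2}-z_i^{-1/2},0)$, and these excesses sum to $\Gamma$. ∎

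The next step is an operator version of the dilation about the Fermi level used in Ref. 7. Let $W=\sum_iw_i\Pi_i$ and let $Y$ be Hermitian. Since $Y\ge-Y_-$, every $0\le\gamma\le1$ satisfies

$$-\mathrm{Tr}\,(W^{1/2}YW^{1/2}\gamma)\le\mathrm{Tr}\,(W^{1/2}Y_-W^{1/2}\gamma)\le\mathrm{Tr}\,(WY_-).\tag{8}$$

This rescaling multiplies the hoppings by $\sqrt{w_iw_j}$ and the levels by $w_i$. It therefore changes the $s$–$d$ splitting, which orbital neutrality allows and a **rigid shift** forbids.

We now choose $Y$ so that all its atoms look like bulk atoms. For $i\le j$, let $X^{ij}$ be independent Hermitian Gaussian matrices. The entries of $X^{ij}$ connect only atoms $i$ and $j$, and have variance $S_{\lambda\mu}/(ng_\lambda g_\mu)$. The ring-free hopping matrix is $\beta=\sum_{i<j}\sqrt{a_{ij}}X^{ij}$. The blocks $X^{ii}$ are auxiliary.

Complete any $q$ allowed in (5) by $q_{ii}=1-\sum_{j\ne i}q_{ij}$, and put

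$$Y=X+\epsilon,\qquad X=\sum_{i\le j}\sqrt{q_{ij}}\,X^{ij},\qquad\epsilon=\sum_{i\lambda}\epsilon_\lambda\Pi_{i\lambda}.\tag{9}$$

**Lemma 2.** *For every continuous function $\varphi$, almost surely as $n\to\infty$,*

$$\tfrac1n\mathrm{Tr}\,[\Pi_{i\lambda}\varphi(Y)]\to m_\lambda(\varphi,\epsilon),\qquad\tfrac1n\mathrm{Tr}\,[\Pi_iX^{ij}\Pi_j\varphi(Y)]\to\sqrt{q_{ij}}\;\kappa(\varphi,\epsilon).\tag{10}$$

*The numbers $m_\lambda$ and $\kappa$ do not depend on $i$, $j$, $q$ or $\mathcal N$.*

*Proof.* The $X^{ij}$ can be built from the blocks of one matrix of the Gaussian unitary ensemble. We use two standard facts about this ensemble [14]. Its norm is almost surely bounded as $n\to\infty$. Also, the normalized trace of any product of the matrix and the shell projectors converges almost surely to the sum of its non-crossing Wick contractions. By the first fact and polynomial approximation, it suffices to treat polynomial $\varphi$.

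A non-crossing pairing is evaluated by repeatedly contracting an innermost pair of factors $X$. Suppose the operator between them equals a number $d_\mu$ on every shell $(j,\mu)$, independently of $j$. On shell $(i,\lambda)$ the contraction equals

$$\sum_{j\mu}q_{ij}S_{\lambda\mu}d_\mu/g_\lambda=\sum_\mu S_{\lambda\mu}d_\mu/g_\lambda ,$$

which depends on neither $i$ nor $q$. Induction proves the first limit.

In the second trace, $X^{ij}$ is paired with one factor $X$. The factors on the two sides of that partner contract separately, to site-independent values $d_\mu$ and $d'_\lambda$. The last contraction gives $\sqrt{q_{ij}}\sum_{\lambda\mu}S_{\lambda\mu}d'_\lambda d_\mu$. ∎

Put $\omega(\epsilon)=\sum_\lambda m_\lambda(E_-,\epsilon)$, a convex function, and define

$$c=\min_\epsilon\,[\omega(\epsilon)+\epsilon\cdot N].\tag{11}$$

Filling exactly the shells with $\epsilon_\lambda<0$ shows that $\omega\ge\sum_\lambda g_\lambda(\epsilon_\lambda)_-$. The bracket in (11) is thus at least $\sum_\lambda|\epsilon_\lambda|\min(N_\lambda,g_\lambda-N_\lambda)$, so the minimum exists. We call a minimizer the bulk levels.

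## IV. Results and discussion

### A. The square-root law at any filling

**Theorem 1.** *In the ring-free limit, for every $S$, all charges $0<N_\lambda<g_\lambda$ and every atomic arrangement, almost surely*

$$cL\ \le\ \liminf C/n\ \le\ \limsup C/n\ \le\ cU .\tag{12}$$

*In particular, the error of the square-root law is at most $c\Gamma$. Moreover, for any admissible weights, the explicit level shifts*

$$\delta\epsilon_{i\lambda}=(w_i-1)\,\epsilon_\lambda\tag{13}$$

*from the bulk levels give $C/n\le D/n\le c\sum_iw_i+o(1)$.*

If all $z_i=1$, then $\Gamma=0$, which identifies $c$ as the bulk value per atom. In general, only bonds between atoms of different coordination contribute to $\Gamma$.

*Proof of the upper bound.* Take admissible weights, $q_{ij}=a_{ij}/(w_iw_j)$ for $i\neq j$, and the bulk levels $\epsilon$. Let $Y^{(1)}$ be the matrix (9), and let $Y^{(2)}$ be the same matrix with the signs of all $X^{ii}$ reversed. Both have the same law, and

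$$\beta+W\epsilon=\tfrac12\sum_{k=1,2}W^{1/2}Y^{(k)}W^{1/2}.$$

Inequality (8) and Lemma 2 give

$$\tfrac1n\mathrm{Tr}\,(\beta+W\epsilon)_-\le\omega(\epsilon)\sum_iw_i+o(1).\tag{14}$$

Inserting this in (3) and using (11) gives $D/n\le c\sum w_i+o(1)$. Taking the infimum over $w$ gives $cU$.

*Proof of the lower bound.* Fix a $q$ allowed in (5) and an auxiliary temperature $T>0$. Let $F(E)=1/(1+e^{E/T})$, and define $\omega_T$ like $\omega$, with $E_-$ replaced by $T\ln(1+e^{-E/T})$. Since $\omega_T\ge\omega$, the function $\omega_T+\epsilon\cdot N$ has a minimizer $\epsilon^T$.

At finite $n$, the second derivatives with respect to $\epsilon$ of the corresponding trace, divided by $n$, are bounded independently of $n$. We may therefore differentiate the limit, and stationarity gives $m_\lambda(F,\epsilon^T)=N_\lambda$. The trial state $\gamma=F(Y)$, with levels $\epsilon^T$, thus has charges $n[N_\lambda+o(1)]$ on every atom.

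Write $\kappa=\kappa(F,\epsilon^T)$. By Lemma 2,

$$\tfrac1n\mathrm{Tr}\,X\gamma\to\mathcal N\kappa,\qquad\tfrac1n\mathrm{Tr}\,\beta\gamma\to\kappa\sum_{i\ne j}\sqrt{a_{ij}q_{ij}} .$$

Apply the scalar inequality $-EF(E)\ge E_--T$ to $Y$. With $g=\sum g_\lambda$, it gives

$$-\kappa\ \ge\ \omega(\epsilon^T)+\epsilon^T\cdot N-gT\ \ge\ c-gT .$$

It remains to make the charges exact. For $0<u<1$, replace $\gamma$ by $(1-u)\gamma+u\gamma_0$, where $\gamma_0$ is constant on each shell and is chosen to restore the charges. Its values tend to $N_\lambda/g_\lambda\in(0,1)$, so the mixture is admissible for large $n$. Also $\mathrm{Tr}\,\beta\gamma_0=0$. Hence

$$\liminf C/n\ge(1-u)(c-gT)\sum_{i\ne j}\sqrt{a_{ij}q_{ij}} .$$

Let $u,T\to0$ and maximize over $q$. The statement about $\Gamma$ follows from Lemma 1. ∎

### B. Low-index fcc surfaces

Consider a laterally periodic slab of at least 16 layers, with layers numbered from the nearest face. Let $12\bar a_{kl}$ be the number of neighbours in layer $l$ of an atom in layer $k$. Take weights depending only on the layer, and use $q_{ij}=a_{ij}/(w_iw_j)$ in (5). Theorem 1 bounds the bond contribution $\sigma$ to the surface energy, per surface atom:

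$$\sum_k(1-w_k)\ \le\ \frac\sigma c\ \le\ \sum_k\Big(1-\sum_l\frac{\bar a_{kl}}{\sqrt{w_kw_l}}\Big).\tag{15}$$

Table I lists admissible weights, which can be checked by substitution in (6). Table II gives the resulting bounds. They hold for every element, and the square-root law is accurate to within 7% on all three faces.

Define an effective exponent by $\sigma/c=\sum_k(1-z_k^\alpha)$. The bounds give

$$0.46<\alpha<0.54 .\tag{16}$$

Thus, at fixed orbital charges and without rings, no amount of $sp$–$d$ hybridization can produce the exponent $2/3$ or $3/4$.

The shifts (13) need no self-consistency loop. At the top layer they raise the levels lying below the Fermi energy and lower those above it, which a rigid shift cannot do. For illustration, take the round value $\epsilon_d=-2$ eV. The $d$ shifts on (111), (100) and (110) are then 0.32, 0.50 and 0.70 eV. Reference 3 reports 0.38, 0.54 and 0.63 eV from FP-LMTO, against 0.17, 0.18 and 0.25 eV for a rigid shift. Theorem 1 guarantees the energy obtained with these shifts; it does not bound their distance from the self-consistent ones.

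### C. A nearly closed shell on the true lattice

Now let $\beta$ be any hopping matrix. Divide the shells of the system into nearly empty ones $e$ and nearly full ones $f$. Prescribe $\eta_e>0$ electrons in each of the former and $\eta_f>0$ holes in each of the latter. In block form,

$$\beta=\begin{pmatrix}\beta_E&V\\V^\dagger&\beta_F\end{pmatrix}.$$

Let $v_{ef}$ be the Hilbert–Schmidt norm of the block $V_{ef}$. Define

$$\Lambda=\max_{y\ge0}\Big\{2\sum_{ef}v_{ef}y_{ef}:\ \sum_fy_{ef}^2\le\eta_e,\ \sum_ey_{ef}^2\le\eta_f\Big\}=\min_{x\ge0}\Big\{\sum_\nu x_\nu\eta_\nu+\sum_{ef}\frac{v_{ef}^2}{x_e+x_f}\Big\},\tag{17}$$

where $\nu$ runs over all shells and pairs with $v_{ef}=0$ are omitted. The equality is Lagrange duality, which applies because $y=0$ is strictly feasible. At the optimum, $y_{ef}=v_{ef}/(x_e+x_f)$. The constraints have the form of the bond-index sum rule of quantum chemistry [15].

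Let $B$ be the matrix with blocks $B_{ef}=-V_{ef}/(x_e+x_f)$, and put

$$\Theta=\mathrm{Tr}\,(\beta_FB^\dagger B)-\mathrm{Tr}\,(\beta_EBB^\dagger).\tag{18}$$

This is an explicit sum over triangles of atoms. Let $\zeta$ be the largest number of shells coupled by $V$ to a given shell, and put

$$\rho=\max_{ef}\|V_{ef}\|^2/v_{ef}^2\le1,\qquad\xi=(\zeta\rho+1/g_{\min})\,\eta_{\max}.$$

**Theorem 2.** *If $\xi<1$, then*

$$\sqrt{1-\xi}\,\Lambda+\Theta\ \le\ C\ \le\ \Lambda+\|\beta\|\sum_\nu\eta_\nu .\tag{19}$$

*If $x_{\min}>\|\beta\|$, then also*

$$C\ \le\ \Lambda+\Theta+\frac{2\|\beta\|^2\sum_e\eta_e}{x_{\min}-\|\beta\|}.\tag{20}$$

When all $\eta_\nu$ are multiplied by $\theta\to0$, one has $\Lambda\propto\theta^{1/2}$, $\Theta\propto\theta$ and $x\propto\theta^{-1/2}$. Hence $C=\Lambda+O(\theta)$. If all $x_\nu$ are positive, then $C=\Lambda+\Theta+O(\theta^{3/2})$.

*Proof.* Write an admissible state as

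$$\gamma=\begin{pmatrix}P&G\\G^\dagger&1-Q\end{pmatrix}.$$

The shell traces of $P$ and $Q$ are the $\eta_\nu$. Since $\mathrm{Tr}\,\beta_F=0$,

$$-\mathrm{Tr}\,\beta\gamma=-\mathrm{Tr}\,\beta_EP+\mathrm{Tr}\,\beta_FQ-2\,\mathrm{Re}\,\mathrm{Tr}\,V^\dagger G .\tag{21}$$

From $\gamma^2\le\gamma$ we get $GG^\dagger\le P$ and $G^\dagger G\le Q$. The Hilbert–Schmidt norms of the blocks $G_{ef}$ therefore satisfy the constraints in (17). This gives the upper bound in (19).

For the lower bound, note that $\|B_{ef}\|\le\sqrt\rho\,y_{ef}$. These norms have row and column sums at most $(\zeta\rho\,\eta_{\max})^{1/2}$, so $\|B\|^2\le\zeta\rho\,\eta_{\max}$ by Schur's test. Choose $P$ and $Q$ equal to $BB^\dagger$ and $B^\dagger B$, plus nonnegative constants on each shell that complete the charges. Then $\|P\|,\|Q\|\le\xi$. With $t=\sqrt{1-\xi}$ and $G=tB$,

$$\gamma\ge\begin{pmatrix}BB^\dagger&tB\\tB^\dagger&t^2\end{pmatrix}\ge0,\qquad1-\gamma\ge\begin{pmatrix}t^2&-tB\\-tB^\dagger&B^\dagger B\end{pmatrix}\ge0 .$$

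This state is admissible, and (21) equals $t\Lambda+\Theta$.

To prove (20), let $x_E$ and $x_F$ be the diagonal matrices of multipliers. Define the maps $\mathcal XG=x_EG+Gx_F$ and $\mathcal BG=\beta_EG-G\beta_F$. Add to (21) the vanishing quantity $\sum x_\nu\eta_\nu-\mathrm{Tr}\,x_EP-\mathrm{Tr}\,x_FQ$. As $x_E+\beta_E$ and $x_F-\beta_F$ are positive, the bounds on $P$ and $Q$ give

$$-\mathrm{Tr}\,\beta\gamma\le\sum x_\nu\eta_\nu-\langle G,(\mathcal X+\mathcal B)G\rangle-2\,\mathrm{Re}\langle V,G\rangle\le\sum x_\nu\eta_\nu+\langle V,(\mathcal X+\mathcal B)^{-1}V\rangle ,$$

with the Hilbert–Schmidt scalar product. Since $B=-\mathcal X^{-1}V$, the resolvent identity turns the right side into

$$\Lambda+\Theta+\langle\mathcal BB,(\mathcal X+\mathcal B)^{-1}\mathcal BB\rangle .$$

Finally, $\|\mathcal B\|\le2\|\beta\|$, $\mathcal X+\mathcal B\ge2(x_{\min}-\|\beta\|)$ and $\langle B,B\rangle\le\sum_e\eta_e$. ∎

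**Corollary.** *Assume (4) and orbital neutrality. Let $c_0$ be the value of (17) for one set of shells, with $v_{\lambda\mu}^2=S_{\lambda\mu}$. Then*

$$c_0L\ \le\ \Lambda\ \le\ c_0\sum_i\sqrt{z_i}.\tag{22}$$

*For one empty and one full shell per atom with equal $\eta$, one has $\Lambda=c_0L$.*

*Proof.* Let $y_{\lambda\mu}$ and $x_\lambda$ be optimal for $c_0$. The choice $y_{i\lambda,j\mu}=\sqrt{q_{ij}}\,y_{\lambda\mu}$ gives the lower bound. For the upper bound, take $x_{i\lambda}=\sqrt{z_i}\,x_\lambda$. Convexity of the reciprocal gives

$$\frac1{\sqrt{z_i}\,x_\lambda+\sqrt{z_j}\,x_\mu}\le\frac{x_\lambda/\sqrt{z_i}+x_\mu/\sqrt{z_j}}{(x_\lambda+x_\mu)^2}.$$

Summed with weights $a_{ij}$, the right side equals $\sum_i\sqrt{z_i}/(x_\lambda+x_\mu)$, as required.

For two shells, write $y_{ij}^2=\eta q_{ij}$. Symmetrizing $q$ preserves the constraints and cannot lower $\sum\sqrt{a_{ij}q_{ij}}$. The problem then reduces to (5). ∎

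The bounds of Table II therefore hold at leading order for the true Slater–Koster Hamiltonian. Rings first appear at relative order $\theta^{1/2}$.

The corollary also shows that **the lower bound in Theorem 1 is optimal**. In the Gaussian model, $v^2/n\to aS$, $\|\beta\|$ is bounded and $\rho=O(1/n)$, so $\xi=O(\theta)$. For two shells with equal $\eta$, Theorem 2 gives $C/n=c_0L+O(\theta)$ for large $n$. Applied to the bulk, it gives $c=c_0+O(\theta)$. The ratio tends to $L$ as $\theta\to0$.

### D. Charge redistribution and the exponent

We now let the orbitals exchange electrons, keeping only the total charge of each atom fixed. Let $\Phi(N)$ be the on-site energy, including the atomic levels and the intra-atomic repulsion. For two sets of charges, $\delta N=\frac12\sum_\lambda|N'_\lambda-N_\lambda|$ is the number of electrons moved. We assume that $\Phi$ is differentiable and has a positive stiffness $K$:

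$$\Phi(N')-\Phi(N)-\nabla\Phi(N)\cdot(N'-N)\ge\tfrac12K\,\delta N^2 .\tag{23}$$

In a homogeneous environment with all $z_i=z$, the self-consistent energy per atom is

$$E(z)=\min_N\,[\Phi(N)-\sqrt z\,c(N)].\tag{24}$$

In the ring-free limit, this form follows from Theorem 1. It is also exact, at any filling, for a real crystal whose hoppings are all multiplied by $\sqrt z$. In both cases $c(N)$ is concave.

Let $N(z)$ be the minimizer, which is unique by (23). Let $\delta N(z)$ be the transfer between $N(1)$ and $N(z)$. Let $\Delta$ be the spread of the bulk levels, that is, the largest difference between components of $\nabla\Phi(N(1))$.

**Theorem 3.** *Orbital neutrality holds on an interval of $z$ if and only if $E$ is an affine function of $\sqrt z$ there. If $E$ is differentiable at $z$ and at 1, and $R(z)=E(z)-2zE'(z)$, then*

$$\Delta\,\delta N(z)\ge R(1)-R(z),\qquad\tfrac12K\,\delta N(z)^2\le E(1)+2E'(1)(\sqrt z-1)-E(z).\tag{25}$$

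*In particular, a law $E=E_0-Az^\alpha$ with $A,\alpha>0$ requires $\alpha\ge1/2$, and for $z<1$,*

$$\delta N(z)\ \ge\ (2\alpha-1)\,\frac{A\,(1-z^\alpha)}{\Delta}.\tag{26}$$

*Proof.* As a function of $\sqrt z$, $E$ is a minimum of affine functions and is therefore concave. This gives $\alpha\ge1/2$.

If $N(z)$ is constant, $E$ is affine. Conversely, suppose $E$ is affine on an interval. The line belonging to $N(z)$ lies above $E$ and touches it at $z$. For interior $z$ it must then coincide with $E$ on the interval, so uniqueness makes $N(z)$ constant.

The same tangency gives $E'(z)=-c(N(z))/(2\sqrt z)$, and hence $R(z)=\Phi(N(z))$. By convexity and conservation of the total charge,

$$R(1)-R(z)\le\nabla\Phi(N(1))\cdot[N(1)-N(z)]\le\Delta\,\delta N(z).$$

For the second inequality, vary the charges from $N(z)$ towards $N(1)$. Optimality of $N(z)$ and concavity of $c$ give

$$\nabla\Phi(N(z))\cdot[N(1)-N(z)]\ge\sqrt z\,[c(N(1))-c(N(z))].$$

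With (23), this yields $\Phi(N(1))-\sqrt z\,c(N(1))-E(z)\ge\frac12K\delta N^2$, which is the claim.

For a power law, $R=E_0+(2\alpha-1)Az^\alpha$, and (26) follows. ∎

Within (24), exact orbital neutrality and an exact $Z^{3/4}$ law are thus incompatible. For illustration, take $\alpha=3/4$, $A=4$ eV and $\Delta=10$ eV. Equation (26) requires transfers of at least about 0.04, 0.05 and 0.07 electron at $Z=9$, 8 and 7. The $d$ charges tabulated in Ref. 3 rise by 0.03, 0.05 and 0.07 at these coordinations.

This comparison is only one of magnitude, since sphere charges are not *tight-binding* charges and a surface is not homogeneous. It shows that the small residual transfers are large enough to matter for the exponent. Their effect on the energy is slight: at $Z=7$, the right side of the second inequality in (25) is only $0.022A$.

The two-shell case makes the relation explicit. There $c_0\propto\sqrt\eta$, and an on-site cost $\Phi\propto\eta^k$ in (24) gives

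$$\alpha=\frac k{2k-1},\qquad\eta\propto z^{2\alpha-1}.$$

A fixed $s$–$d$ splitting, which is the rigid shift, corresponds to $k=1$ and gives a pair law. The exponents $3/4$ and $2/3$ correspond to $k=3/2$ and $k=2$. Orbital neutrality and the square root are reached together as $k\to\infty$.

## V. Conclusion

Orbital neutrality turns the second-moment potential into a controlled approximation in two limits. Without rings, the square-root law holds for every filling and hybridization, with error bounds that depend only on the geometry once the bulk bond energy is known. For a nearly closed shell, the same bounds hold at leading order on the true lattice, and the first correction is an explicit sum over triangles when the multipliers are positive. In a homogeneous environment, the neutrality rule and the square-root law are equivalent, and the excess $2\alpha-1$ sets a minimum charge transfer.

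Within the *tight-binding* models considered here, a large exponent must therefore come from ring paths or from charge transfer between orbitals. Hybridization at fixed charges does not suffice. We have not controlled the ring contribution at the actual filling of Pd, so we do not determine how the two mechanisms share the effect in that metal. Whether $U$ can be replaced by $\sum_i\sqrt{z_i}$ in Theorem 1 also remains open.

## References

1. F. Ducastelle, J. Phys. (Paris) **31**, 1055 (1970); M. W. Finnis and J. E. Sinclair, Philos. Mag. A **50**, 45 (1984).
2. M. H. Müser, S. V. Sukhomlinov and L. Pastewka, arXiv:2204.09563.
3. S. Sawaya, J. Goniakowski, C. Mottet, A. Saúl and G. Tréglia, arXiv:cond-mat/9712126.
4. J. Guevara, A. M. Llois and M. Weissmann, Phys. Rev. B **52**, 11509 (1995).
5. A. Jaafar, C. Goyhenex and G. Tréglia, J. Phys.: Condens. Matter **22**, 505503 (2010); C. Goyhenex and G. Tréglia, Phys. Rev. B **83**, 075101 (2011); M. Sansa *et al.*, Modelling Simul. Mater. Sci. Eng. **25** (2017), doi:10.1088/1361-651X/aa8fa8.
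6. J. R. Eone II, arXiv:2101.03911.
7. G. J. Ackland, M. W. Finnis and V. Vitek, J. Phys. F **18**, L153 (1988).
8. D. G. Pettifor, Phys. Rev. Lett. **63**, 2480 (1989); R. Drautz and D. G. Pettifor, Phys. Rev. B **74**, 174117 (2006).
9. H. Chen and C. Ortner, Multiscale Model. Simul. **14**, 232 (2016); J. Thomas, arXiv:2004.09323.
10. A. P. Sutton, M. W. Finnis, D. G. Pettifor and Y. Ohta, J. Phys. C **21**, 35 (1988).
11. F. J. Wegner, Phys. Rev. B **19**, 783 (1979).
12. R. Sinkhorn, Ann. Math. Stat. **35**, 876 (1964).
13. B. Landa, T. T. C. K. Zhang and Y. Kluger, arXiv:2103.13840.
14. G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge University Press, 2010), Secs. 5.4 and 5.5.
15. K. B. Wiberg, Tetrahedron **24**, 1083 (1968).

**TABLE I.** Neighbour counts and admissible weights for fcc surfaces. The counts refer to the same layer, each adjacent layer and each second layer. All deeper weights equal 1.

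| Face | Neighbours | $w_1$ | $w_2$ | $w_3$ | $w_4$ | $w_5$ | $w_6$ |
|---|---|---|---|---|---|---|---|
| (111) | 6, 3, 0 | 0.8384 | 1.0335 | 0.9945 | 1.0010 | 1 | 1 |
| (100) | 4, 4, 0 | 0.7501 | 1.0909 | 0.9779 | 1.0057 | 1 | 1 |
| (110) | 2, 4, 1 | 0.6478 | 1.0799 | 1.0211 | 0.9884 | 1.0019 | 1.0004 |

**TABLE II.** Bounds (15) on $\sigma/c$ under orbital neutrality, rounded outwards, compared with the power laws $\sum_k(1-z_k^\alpha)$.

| | (111) | (100) | (110) |
|---|---|---|---|
| Lower bound | 0.132 | 0.175 | 0.260 |
| Upper bound | 0.137 | 0.192 | 0.294 |
| $\alpha=1/2$ | 0.134 | 0.184 | 0.279 |
| $\alpha=2/3$ | 0.175 | 0.237 | 0.358 |
| $\alpha=3/4$ | 0.194 | 0.262 | 0.396 |
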